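\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

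\begin{document}

\title[Counting by semialgebraic approximation]
{Counting on homogeneous varieties with large reductive stabilizers
by semialgebraic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a rational vector in a representation of a semisimple group over $\Q$.
Suppose that its stabilizer is reductive, contains its own connected centralizer
and has an arithmetic quotient of finite volume. R.~Zhang proved that the number
of points of an arithmetic orbit of such a vector in a large ball is asymptotic
to a positive multiple of the volume. We give a short proof. Its main step is a
comparison of two sequences, which shows that the translated periods of a test
function are uniformly approximated by semialgebraic step functions. This
replaces the equivariant compactifications and the boundary geometry of the
earlier proofs.
\end{abstract}

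\maketitle

\tableofcontents

\section{Introduction}

Fix a finite dimensional vector space $V$ over $\Q$ and a Euclidean norm
$\norm{\cdot}$ on $V(\R)$, that is, a norm given by an inner product. Write
$B_R$ for the closed ball of radius $R$ about the origin. Suppose that a
connected semisimple $\Q$-group $\bG$ acts on $V$ through a representation
defined over $\Q$. Take $v_0\in V(\Q)$, with stabilizer $\bH$, and a subgroup
$\Gamma\leq\bG(\R)$ commensurable with $\bG(\Z)$. We always assume that
$\Gamma\cap\bH(\R)$ is a lattice in $\bH(\R)$. The orbit $\bG(\R)v_0$ then
carries an invariant measure $\Vol$, unique up to a scalar.

The integral points of a Zariski closed orbit form finitely many orbits of an
arithmetic group \cite{BHC62}. To count them, one compares
$|\Gamma v_0\cap B_R|$ with the volume of $\bG(\R)v_0\cap B_R$. This was done
for symmetric $\bH$ by Duke--Rudnick--Sarnak \cite{DRS93} and Eskin--McMullen
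\cite{EM93}, and for $\bH$ maximal among proper connected $\Q$-subgroups by
Eskin--Mozes--Shah \cite{EMS96}. When there are intermediate subgroups,
translates of the closed orbit of $\bH(\R)$ in $\bG(\R)/\Gamma$ may accumulate
on orbits of those subgroups. This ``focusing'' can change the leading constant
\cite[Section 7]{EMS96}, and even the existence of a leading constant is no
longer clear. Zhang \cite{Zha20} studied the question under the following
hypothesis.

\begin{condition}\label{cond}
The identity component $\bH^\circ$ is reductive, and it contains the identity
component of its centralizer in $\bG$.
\end{condition}

Our aim is a short proof of his main theorem \cite[Theorem 1.3]{Zha20}.

\begin{thm}\label{thmMain}
Under Condition \ref{cond} there is a constant $c\in(0,\infty)$ such that
\[
\lim_{R\to\infty}\frac{|\Gamma v_0\cap B_R|}{\Vol(\bG(\R)v_0\cap B_R)}=c .
\]
\end{thm}

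The argument also gives the growth rate in \cite[Corollary 1.4]{Zha20} and the
equidistribution statement \cite[Theorem 1.5]{Zha20}.

\begin{coro}\label{coroIntegral}
Assume in addition that $\bH$ is connected and $\bG v_0$ is Zariski closed. If a
lattice $\Lambda\subset V(\Q)$ meets $\bG v_0$, then
$|\bG v_0\cap\Lambda\cap B_R|\sim c'R^a(\ln R)^b$ for some $c'>0$ and $a,b\geq0$.
\end{coro}

Embed $V(\R)$ in $\bbP:=\bbP(V(\R)\oplus\R)$ by $x\mapsto[x:1]$.

\begin{thm}\label{thmWeights}
Under Condition \ref{cond}, the uniform probability measures on the sets
$\Gamma v_0\cap B_R$ converge, as $R\to\infty$, to a probability measure on the
closure of $\bG(\R)v_0$ in $\bbP$.
\end{thm}

Some comments on these statements are in order.

\begin{itemize}
\item In \cite{Zha20} the group $\bH$ is connected (see Sections 2.1 and 3.1
there), and $\bH(\R)$ is required to meet every component of $\bL(\R)$ for each
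connected intermediate $\Q$-subgroup $\bL$. Theorems \ref{thmMain} and
\ref{thmWeights} need neither assumption.
\item Zhang's later paper \cite{Zha24} treats reductive $\bG$ and general
equivariant heights, again through equivariant compactifications. We claim
novelty only for the proof.
\item As in \cite{Zha20}, the constant $c$ is not computed. The description of
$a$ and $b$ by boundary divisors given there is a statement about volumes, and
we do not revisit it.
\end{itemize}

We turn to the method. By the unfolding argument of \cite{DRS93,EM93}, it is
enough to show that the translated period
\[
gv_0\longmapsto\int f\,d(g\mu_H)
\]
of each test function $f$ has a mean value over large balls. Here $\mu_H$ is the
invariant probability measure on the closed orbit of the stabilizer.

A central observation of \cite[Section 3]{Zha20}, which we borrow, is that the
limit of $g_n\mu_H$ is determined by the behaviour of $g_n$ modulo the
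intermediate subgroups. Zhang shows that there are finitely many of these and
uses them to build a projective variety to which the period extends
continuously. He then resolves its singularities equivariantly, proves that the
invariant volume form has a pole along each boundary component, and realizes the
norm by a metrized line bundle. At that point a variant of the equidistribution
theorem of Chambert-Loir and Tschinkel \cite{CLT10} applies.

We need much less than a continuous extension. Convergence modulo an
intermediate subgroup can be tested by membership in countably many
semialgebraic sets. Two sequences that give the same answers to all these tests
produce limit measures with the same support, hence the same limit measure. It
follows that the period is a uniform limit of semialgebraic step functions, and
such functions have mean values.

Apart from classical facts, two results are quoted. The first is the theorem of
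Eskin, Mozes and Shah on limits of translates (Theorem \ref{thmEMS}), which is
also the starting point of \cite{Zha20}. The second is the theorem of Comte, Lion
and Rolin on volumes in a semialgebraic family (Theorem \ref{thmCLR}), which
takes the place of resolution of singularities and \cite{CLT10}. It rests on the
subanalytic preparation theorem, involves no groups, and applies directly to
subsets of $V(\R)$. No result of \cite{Zha20} or \cite{Zha24} is used. Tame
geometry has been applied in homogeneous dynamics for other purposes, for
instance to equidistribute curves \cite{BSX24}.

\subsection*{Outline}
Section \ref{secCount} reduces counting to the existence of mean values.
Section \ref{secTame} contains the main step, the approximation of periods by
step functions. Section \ref{secVol} shows that step functions have mean values.
The statements above are deduced in Section \ref{secEnd}.

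\section{Mean values and counting}\label{secCount}

\subsection{Convention}\label{secConv}
Put
\[
G:=\bG(\R)^\circ,\qquad H:=G\cap\bH(\R),\qquad Y:=Gv_0,\qquad
v(R):=\Vol(Y\cap B_R).
\]
We take $\Gamma$ to be a subgroup of finite index in $G\cap\bG(\Z)$; this
restriction is removed in Section \ref{secEnd}. The set $\Gamma v_0$ lies in a
lattice of $V(\R)$, so it is closed and discrete.

An embedding $\bG\subset\SL_n$ makes $G$ a semialgebraic set. Recall that
semialgebraic sets are stable under Boolean operations and under images by
semialgebraic maps, and that they have finitely many connected components, each
of them semialgebraic \cite[Chapter 2]{BCR98}.

If $L\leq G$ is closed and $L\cap\Gamma$ is a lattice in $L$, then
$L\Gamma/\Gamma$ is closed in $G/\Gamma$ \cite[Theorem 1.13]{Rag72}. It is the
support of a unique $L$-invariant probability measure $\mu_L$. In particular, if
$h_1,\dots,h_k$ represent $H/H^\circ$, then
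\begin{equation}\label{eqComponents}
\mu_H=\frac1k\sum_{j=1}^k h_j\mu_{H^\circ}.
\end{equation}

The \emph{period} of $f\in C_c(G/\Gamma)$ is the function
$f^H(gv_0):=\int f\,d(g\mu_H)$ on $Y$. With a suitable normalization of $\Vol$,
we have, for $f\geq0$ and every Borel function $\psi\geq0$ on $Y$,
\begin{equation}\label{eqUnfold}
\int_{G/\Gamma}f(g\Gamma)\sum_{x\in\Gamma v_0}\psi(gx)\,d\mu_G(g\Gamma)
=\int_Y\psi\,f^H\,d\Vol .
\end{equation}
Indeed, both sides equal the integral of $f(g\Gamma)\psi(gv_0)$ over
$G/(\Gamma\cap H)$.

The \emph{mean} of a bounded Borel function $F$ on $Y$ is
\[
M(F):=\lim_{R\to\infty}\frac1{v(R)}\int_{Y\cap B_R}F\,d\Vol,
\]
when this limit exists. A \emph{weight} is a strictly positive continuous
function $\phi$ on $\bbP$. For Theorem \ref{thmMain} alone one may take $\phi=1$
throughout.

\subsection{From mean values to counting}
The following is the smoothing argument of \cite{DRS93,EM93}, arranged so that
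the value of the limit need not be known.

\begin{prop}\label{propCount}
Let $\phi$ be a weight and $N(R):=\sum_{x\in\Gamma v_0\cap B_R}\phi(x)$. Suppose that
\begin{enumerate}
\item $v(R)\sim CR^a(\ln R)^b$ for some $C>0$ and $a,b\geq0$;
\item $M(\phi f^H)$ exists for every $f\in C_c(G/\Gamma)$;
\item $M(\phi f^H)>0$ for some $f\geq0$ in $C_c(G/\Gamma)$.
\end{enumerate}
Then $N(R)/v(R)$ has a limit in $(0,\infty)$.
\end{prop}

\begin{proof}
For $\kappa>1$ let $U_\kappa$ be the set of $g\in G$ such that
$\norm{gx}/\norm{x}$ and $\phi(gx)/\phi(x)$ lie in $[\kappa^{-1},\kappa]$ for all
nonzero $x\in V(\R)$. The unit sphere and $\bbP$ are compact, so $U_\kappa$ is a
neighbourhood of the identity, and each compact subset of $G$ lies in some
$U_\kappa$. For $g\in U_\kappa$,
\[
\kappa^{-1}N(R/\kappa)\leq\sum_{x\in\Gamma v_0}(\phi1_{B_R})(gx)\leq\kappa N(\kappa R).
\]
Take any $f\geq0$ in $C_c(G/\Gamma)$ with $\int f\,d\mu_G=1$ and support in
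$U_\kappa\Gamma/\Gamma$. Integrating against $f$ and using \eqref{eqUnfold} gives
\[
\kappa^{-1}N(R/\kappa)\leq\big(M(\phi f^H)+o(1)\big)\,v(R)\leq\kappa N(\kappa R).
\]
Since $v(\kappa R)/v(R)\to\kappa^a$, we obtain
\begin{equation}\label{eqSandwich}
\kappa^{-1-a}M(\phi f^H)\leq\liminf_{R\to\infty}\frac{N(R)}{v(R)}
\leq\limsup_{R\to\infty}\frac{N(R)}{v(R)}\leq\kappa^{1+a}M(\phi f^H).
\end{equation}
Thus the upper limit is finite and at most $\kappa^{2+2a}$ times the lower limit.
Letting $\kappa\to1$ shows that the limit exists. To see that it is positive,
rescale the function in (3) to have integral $1$ and apply \eqref{eqSandwich}
with $\kappa$ large.
\end{proof}

\subsection{Tame functions}

\begin{defi}
A real function $F$ on a semialgebraic set $Z$ is \textbf{tame} if, for every
$\ep>0$, the set $Z$ is a finite union of semialgebraic sets on each of which
$\sup F-\inf F\leq\ep$.
\end{defi}

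Equivalently, $F$ is a uniform limit of linear combinations of indicator
functions of semialgebraic sets. Tame functions are bounded and Borel, and they
form an algebra. Every weight is tame on $Y$, because $\bbP$ is covered by
finitely many small balls for the angular metric, and these meet $V(\R)$ in
semialgebraic sets. Hypotheses (1) and (2) of Proposition \ref{propCount} will
therefore follow from the next two propositions, proved in Sections
\ref{secTame} and \ref{secVol}.

\begin{prop}\label{propTame}
For every $f\in C_c(G/\Gamma)$ the period $f^H$ is tame on $Y$.
\end{prop}

\begin{prop}\label{propMean}
We have $v(R)\sim CR^a(\ln R)^b$ for some $C>0$ and $a,b\geq0$, and every tame
function on $Y$ has a mean.
\end{prop}

\section{Semialgebraic approximation}\label{secTame}

\subsection{Limits of translates}
As $\Gamma\cap H$ is a lattice in $H$, the reductive group $\bH^\circ$ has no
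nontrivial $\Q$-character. Its connected centre is therefore a $\Q$-anisotropic
torus, and has compact arithmetic quotients \cite{BHC62}. By Condition
\ref{cond} this torus is the connected centralizer of $\bH^\circ$. So the
following theorem applies.

\begin{thm}[{\cite[Theorem 1.1]{EMS97}, \cite[Theorem 1.7]{EMS96}}]\label{thmEMS}
Suppose that $\bH^\circ$ is reductive without nontrivial $\Q$-characters, and
that the centralizer of $H^\circ$ in $G$ has compact image in $G/\Gamma$.
\begin{enumerate}
\item The family of probability measures $\{g\mu_{H^\circ}\mid g\in G\}$ is tight.
\item Every sequence in $G$ has a subsequence $(g_n)$ of the form
\[
g_n=\delta_n\gamma_n\eta_n,\qquad
\delta_n\to\delta\in G,\quad\gamma_n\in\Gamma,\quad\eta_n\in H^\circ,
\]
such that $\gamma_nH^\circ\gamma_n^{-1}\subset L$ for all $n$ and
$g_n\mu_{H^\circ}\to\delta\mu_L$. Here $L=\bL(\R)^\circ$ for some $\Q$-subgroup
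$\bL\leq\bG$, and $L\cap\Gamma$ is a lattice in $L$.
\end{enumerate}
\end{thm}

\subsection{Intermediate subgroups}
The next lemma is a version of \cite[Lemmas 5.1 and 5.2]{EMS96}. We prove it by
the usual tangent space argument (compare \cite{Ric67}).

\begin{lem}\label{lemCosets}
Let $L=\bL(\R)^\circ$ for an $\R$-subgroup $\bL\leq\bG$. Then
$T:=\{g\in G\mid gH^\circ g^{-1}\subset L\}$ is a finite union of cosets $Lg$.
\end{lem}

\begin{proof}
Write $\fg,\fh,\fl$ for the Lie algebras. The set
$T=\{g\in G\mid\Ad(g)\fh\subset\fl\}$ is a union of cosets $Lg$. It is
semialgebraic, so it has finitely many connected components. It therefore
suffices to show that $Lg$ is a neighbourhood of $g$ in $T$, for each $g\in T$.
Replacing $L$ by $g^{-1}Lg$ replaces $T$ by $g^{-1}T$, so we may assume that
$g=e$ and $H^\circ\subset L$.

Since $\bH^\circ$ is reductive, $\fg=\fl\oplus\fw$ with $[\fh,\fw]\subset\fw$. An
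element of $T$ near $e$ can be written as $l\exp(w)$ with $l\in L$ and $w\in\fw$
small, and then $\exp(w)\in T$. For each unit vector $\xi\in\fh$,
\[
\Ad(\exp w)\xi=\xi+[w,\xi]+O(|w|^2)\in\fl .
\]
Projecting to $\fw$ gives $[w,\xi]=O(|w|^2)$. By Condition \ref{cond} the
centralizer of $\fh$ in $\fg$ lies in $\fh\subset\fl$, so the linear map
$w\mapsto\ad(w)|_\fh$ is injective on $\fw$. Hence $|w|=O(|w|^2)$, which for small
$w$ forces $w=0$.
\end{proof}

Let $\scrL$ be the set of groups $L=\bL(\R)^\circ$, with $\bL$ a $\Q$-subgroup of
$\bG$, such that $H^\circ\subset L$ and $L\cap\Gamma$ is a lattice in $L$. This
set is countable, and its members are semialgebraic.

\begin{coro}\label{coroLimit}
Every sequence in $G$ has a subsequence $(g_n)$ such that, for some $L\in\scrL$
and $s\in G$,
\[
g_nL\to sL\ \text{ in }G/L\qquad\text{and}\qquad g_n\mu_{H^\circ}\to s\mu_L .
\]
\end{coro}

\begin{proof}
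Apply Theorem \ref{thmEMS}(2), and call the resulting group $L_1$. By Lemma
\ref{lemCosets}, along a further subsequence all $\gamma_n$ lie in one coset
$L_1\gamma$, where $\gamma$ is one of them. Put $L:=\gamma^{-1}L_1\gamma$ and
$s:=\delta\gamma$. Then $L\in\scrL$ and $\gamma_n\eta_n\in\gamma L$. Hence
$g_nL=\delta_n\gamma L\to sL$, while $\delta\mu_{L_1}=s\mu_L$.
\end{proof}

\subsection{Comparison of two sequences}

\begin{proof}[Proof of Proposition \ref{propTame}]
It is enough to show that $F(g):=\int f\,d(g\mu_{H^\circ})$ is tame on $G$.
Indeed, \eqref{eqComponents} gives $f^H(gv_0)=\frac1k\sum_jF(gh_j)$, and both
right translations and the map $g\mapsto gv_0$ take semialgebraic sets to
semialgebraic sets.

\textit{Step 1, choice of the sequences.}
Fix a countable basis of open semialgebraic sets for $G$, say its intersections
with rational balls in the space of matrices. List the sets $OL$, with $O$ in
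this basis and $L\in\scrL$, as $S_1,S_2,\dots$. They are semialgebraic.

Suppose that $F$ fails the definition of tameness for some $\ep>0$. For each $n$,
the sets $S_1,\dots,S_n$ cut $G$ into finitely many semialgebraic pieces, and $F$
varies by more than $\ep$ on one of them. So there are $g_n,g_n'\in G$ with
\begin{equation}\label{eqPair}
|F(g_n)-F(g_n')|>\ep,\qquad g_n\in S_i\iff g_n'\in S_i\quad(1\leq i\leq n).
\end{equation}
Apply Corollary \ref{coroLimit} twice. Along a subsequence of indices,
\[
g_nL\to sL,\quad g_n\mu_{H^\circ}\to s\mu_L,\qquad
g_n'L'\to s'L',\quad g_n'\mu_{H^\circ}\to s'\mu_{L'}
\]
for some $L,L'\in\scrL$ and $s,s'\in G$.

\textit{Step 2, the two limits have the same support.}
Let $O$ be a basic open set containing $s$. For large $n$ we have $g_n\in OL$, and
hence $g_n'\in OL$ by \eqref{eqPair}. We can therefore write $g_n'=s_nl_n$ with
$s_n\to s$ and $l_n\in L$. As $H^\circ\subset L$, the measures
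$s_n^{-1}g_n'\mu_{H^\circ}=l_n\mu_{H^\circ}$ are carried by the closed set
$L\Gamma/\Gamma$. So is their limit $s^{-1}s'\mu_{L'}$, which means that
$s'L'\Gamma\subset sL\Gamma$. Exchanging the two sequences gives the opposite
inclusion.

\textit{Step 3, the two limits are equal.}
The closed connected groups $A:=sLs^{-1}$ and $A':=s'L's'^{-1}$ both act
transitively on the common support. A point of $G/\Gamma$ has countable
stabilizer, so $A$ is covered by countably many cosets of $A'$. Thus $A\cap A'$
has countable index in $A$, and it equals $A$ by connectedness. By symmetry
$A=A'$. An orbit of $A$ carries at most one invariant probability measure, so
$s\mu_L=s'\mu_{L'}$. Hence $F(g_n)-F(g_n')\to0$, which contradicts \eqref{eqPair}.
\end{proof}

\section{Volumes of semialgebraic sets}\label{secVol}

\subsection{One-parameter families}
We use the following special case of the main theorem of \cite{CLR00}; see also
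\cite[Section 1.2]{CM11}.

\begin{thm}[Comte--Lion--Rolin]\label{thmCLR}
Let $E\subset(0,\infty)\times\R^m$ be semialgebraic. Suppose that each fibre
$E_R\subset\R^m$ has dimension at most $r$ and finite $r$-dimensional volume
$u(R)$. Then $u$ lies in the algebra generated by the globally subanalytic
functions of $R$ and the logarithms of the positive ones.
\end{thm}

All we need to know about a globally subanalytic function of one variable is that
it has a convergent Puiseux expansion at infinity \cite{vdD86}. That is, for large
$R$ it equals $q(R^{-1/p})$, with $p$ a positive integer and $q$ meromorphic at
$0$. If it is positive, its logarithm is a multiple of $\ln R$ plus an analytic
function of $R^{-1/p}$. In Theorem \ref{thmCLR} we thus have, for large $R$,
\[
u(R)=\sum_{j=0}^{J}q_j(R^{-1/p})(\ln R)^j,\qquad q_j\text{ meromorphic at }0 .
\]
The nonzero summands have distinct orders of growth. Therefore
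\begin{equation}\label{eqDichotomy}
u(R)=0\ \text{ for large }R,\qquad\text{or}\qquad u(R)\sim CR^a(\ln R)^b
\end{equation}
with $C>0$, $a\in\Q$ and $b\in\Z_{\geq0}$.

\subsection{The invariant measure}
The asymptotic for $v(R)$ itself is known, see \cite[Section 16]{BO12}. Theorem
\ref{thmCLR} gives it for all semialgebraic subsets of $Y$ at once.

\begin{proof}[Proof of Proposition \ref{propMean}]
First, $Y$ is closed in $V(\R)$. For if $g_nv_0\to x$, then in the notation of
Theorem \ref{thmEMS}(2) we have $\gamma_nv_0\to\delta^{-1}x$ along a subsequence.
As $\Gamma v_0$ is closed, $x\in\delta\Gamma v_0\subset Y$. Being a closed orbit,
$Y$ is an embedded submanifold, of dimension $d$ say, and $v(R)$ is finite.

Let $\theta$ be the smooth positive density of $\Vol$ with respect to the
Euclidean $d$-dimensional volume on $Y$. Let $\omega\in\bigwedge^dV(\R)$ be a unit
vector spanning $\bigwedge^dT_{v_0}Y$. The Jacobian of $g\colon Y\to Y$ at $v_0$ is
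$\norm{g\omega}$, so the invariance of $\Vol$ gives
$\theta(gv_0)=\theta(v_0)/\norm{g\omega}$. Thus the graph of $\theta$ is the image
of $G$ under a semialgebraic map, and $\theta$ is semialgebraic.

For a semialgebraic set $S\subset Y$, the number $\Vol(S\cap B_R)$ is the
$(d+1)$-dimensional volume of
\[
E_R:=\{(x,t)\in V(\R)\times\R\mid x\in S,\ \norm{x}\leq R,\ 0<t<\theta(x)\}.
\]
These sets form a semialgebraic family, so $R\mapsto\Vol(S\cap B_R)$ satisfies
\eqref{eqDichotomy}. For $S=Y$ this is the first assertion, with $a\geq0$ because
$v$ is nondecreasing. For general $S$, the ratio $\Vol(S\cap B_R)/v(R)$ is
eventually zero or is asymptotic to a multiple of some $R^{a'}(\ln R)^{b'}$. It is
at most $1$, so it converges. Hence $1_S$ has a mean. The existence of a mean
passes to linear combinations and to uniform limits, and so to all tame functions.
\end{proof}

\section{End of the proof}\label{secEnd}

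\begin{proof}[Proof of Theorems \ref{thmMain} and \ref{thmWeights}]
Let $\phi$ be a weight, and assume first that $\Gamma$ is as in Section
\ref{secConv}. Propositions \ref{propTame} and \ref{propMean} give hypotheses (1)
and (2) of Proposition \ref{propCount}. By Theorem \ref{thmEMS}(1) and
\eqref{eqComponents}, there is a compact set $K\subset G/\Gamma$ with
$g\mu_H(K)\geq1/2$ for all $g\in G$. Any $f\geq1_K$ in $C_c(G/\Gamma)$ then has
$f^H\geq1/2$, which gives hypothesis (3). We conclude that both
\begin{equation}\label{eqBoth}
\sum_{x\in\Gamma v_0\cap B_R}\phi(x)\qquad\text{and}\qquad\Vol(Y\cap B_R)
\end{equation}
are asymptotic to positive multiples of $R^a(\ln R)^b$. Since all norms on $V(\R)$
are equivalent, $a$ and $b$ do not depend on the Euclidean norm chosen.

For general $\Gamma$, choose a normal subgroup $\Gamma_0\leq\Gamma$ of finite
index inside $G\cap\bG(\Z)$. Then $\Gamma v_0$ is a finite disjoint union of sets
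$g\Gamma_0v_0$, and $\bG(\R)v_0$ is a finite disjoint union of sets $gY$, with
$g\in\bG(\R)$. The contribution of each piece is one of the quantities
\eqref{eqBoth}, formed with the group $\Gamma_0$, the norm $x\mapsto\norm{gx}$ and
the weight $x\mapsto\phi(gx)$. Adding these contributions, we see that
\[
c(\phi):=\lim_{R\to\infty}\frac{1}{\Vol(\bG(\R)v_0\cap B_R)}
\sum_{x\in\Gamma v_0\cap B_R}\phi(x)
\]
exists and lies in $(0,\infty)$. Taking $\phi=1$ proves Theorem \ref{thmMain}.

The average of $\phi$ over $\Gamma v_0\cap B_R$ tends to $c(\phi)/c(1)$. Every
real continuous function on the compact space $\bbP$ is a difference of two
weights, so Theorem \ref{thmWeights} follows from the Riesz representation theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroIntegral}]
Let $\Gamma$ be the stabilizer of $\Lambda$ in $\bG(\Z)$. By
\cite[Theorem 6.9]{BHC62}, the set $\bG v_0\cap\Lambda$ is a finite disjoint union
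of orbits $\Gamma x$. Write $x=gv_0$ with $g\in\bG(\overline{\Q})$. The stabilizer
$\bH_x=g\bH g^{-1}$ satisfies Condition \ref{cond}. For every Galois automorphism
$\sigma$ we have $g^{-1}\sigma(g)\in\bH$, and inner automorphisms fix characters.
So conjugation by $g$ identifies the character groups of $\bH$ and $\bH_x$ as
Galois modules. Hence the connected group $\bH_x$ has no nontrivial
$\Q$-character, and $\Gamma\cap\bH_x(\R)$ is a lattice in $\bH_x(\R)$
\cite{BHC62}. The preceding proof, applied to $x$, gives
$|\Gamma x\cap B_R|\sim c_xR^{a_x}(\ln R)^{b_x}$ with $c_x>0$ and $a_x,b_x\geq0$.
Summing over the finitely many orbits gives the result.
\end{proof}

\begin{thebibliography}{EMS97}

\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[BHC62]{BHC62}
A.~Borel and Harish-Chandra,
\emph{Arithmetic subgroups of algebraic groups},
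Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem[BO12]{BO12}
Y.~Benoist and H.~Oh,
\emph{Effective equidistribution of $S$-integral points on symmetric varieties},
Ann. Inst. Fourier \textbf{62} (2012), 1889--1942.

\bibitem[BSX24]{BSX24}
M.~Bersudsky, N.~A.~Shah and H.~Xing,
\emph{Equidistribution of polynomially bounded o-minimal curves in homogeneous spaces},
arXiv:2407.04935.

\bibitem[CLR00]{CLR00}
G.~Comte, J.-M.~Lion and J.-P.~Rolin,
\emph{Nature log-analytique du volume des sous-analytiques},
Illinois J. Math. \textbf{44} (2000), 884--888.

\bibitem[CLT10]{CLT10}
A.~Chambert-Loir and Y.~Tschinkel,
\emph{Igusa integrals and volume asymptotics in analytic and adelic geometry},
Confluentes Math. \textbf{2} (2010), 351--429.

\bibitem[CM11]{CM11}
R.~Cluckers and D.~J.~Miller,
\emph{Stability under integration of sums of products of real globally subanalytic
functions and their logarithms},
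Duke Math. J. \textbf{156} (2011), 311--348.

\bibitem[DRS93]{DRS93}
W.~Duke, Z.~Rudnick and P.~Sarnak,
\emph{Density of integer points on affine homogeneous varieties},
Duke Math. J. \textbf{71} (1993), 143--179.

\bibitem[EM93]{EM93}
A.~Eskin and C.~McMullen,
\emph{Mixing, counting, and equidistribution in Lie groups},
Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem[EMS96]{EMS96}
A.~Eskin, S.~Mozes and N.~Shah,
\emph{Unipotent flows and counting lattice points on homogeneous varieties},
Ann. of Math. (2) \textbf{143} (1996), 253--299.

\bibitem[EMS97]{EMS97}
A.~Eskin, S.~Mozes and N.~Shah,
\emph{Non-divergence of translates of certain algebraic measures},
Geom. Funct. Anal. \textbf{7} (1997), 48--80.

\bibitem[Rag72]{Rag72}
M.~S.~Raghunathan,
\emph{Discrete subgroups of Lie groups}, Springer, Berlin, 1972.

\bibitem[Ric67]{Ric67}
R.~W.~Richardson,
\emph{Conjugacy classes in Lie algebras and algebraic groups},
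Ann. of Math. (2) \textbf{86} (1967), 1--15.

\bibitem[vdD86]{vdD86}
L.~van den Dries,
\emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results},
Bull. Amer. Math. Soc. (N.S.) \textbf{15} (1986), 189--193.

\bibitem[Zha20]{Zha20}
R.~Zhang,
\emph{Counting integral points on some homogeneous varieties with large reductive stabilizers},
arXiv:2012.00178.

\bibitem[Zha24]{Zha24}
R.~Zhang,
\emph{Asymptotics of integral points, equivariant compactifications and
equidistributions for homogeneous spaces},
arXiv:2408.02325.

\end{thebibliography}

\end{document}
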